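\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OOh}{\widehat{\mathcal{O}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ger}{\mathcal{G}er}
\newcommand{\bv}{\mathcal{BV}}
\newcommand{\gtg}{\mathfrak{g}}
\newcommand{\gtl}{\mathfrak{L}}
\newcommand{\gtw}{\mathfrak{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Der}{\operatorname{Der}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

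\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Topological vertex algebras and homotopy BV-algebras]
{Topological vertex algebras and homotopy Batalin--Vilkovisky algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Lian--Zuckerman conjecture in the form given to it by Kimura,
Voronov and Zuckerman: every topological vertex operator algebra is naturally
a homotopy Gerstenhaber algebra. No bound on the weights, no condition on the
antighost and no completion is needed. If the zero mode of the antighost
squares to zero, the structure extends to a homotopy Batalin--Vilkovisky
structure. We also prove a converse: strong topological vertex algebras and
differential graded Batalin--Vilkovisky algebras have the same homotopy theory,
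and each of the latter is the weight zero part of a topological vertex operator
algebra.
\end{abstract}

\maketitle

The BRST cohomology of a topological vertex operator algebra (TVOA) has a
commutative product and a Lie bracket of degree $-1$, which make it a
Gerstenhaber algebra (G-algebra). B.~Lian and G.~Zuckerman \cite{lz} defined
both operations on the BRST complex, found that the axioms hold there up to
homotopy, and asked for a complete system of higher homotopies. T.~Kimura,
A.~Voronov and Zuckerman \cite{kvz} constructed such a system for topological
conformal field theories (TCFTs). They recorded the original problem as their
Conjecture~2.3, according to which the dot product and the skew-symmetrized
bracket of any TVOA extend to a $G_\infty$ structure. The operad that they had
taken from E.~Getzler and J.~Jones \cite{gj} later had to be replaced. Voronov
\cite{vor} supplied the correct operads and repaired the theorem on TCFTs.

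The conjecture has been approached in two ways. Y.-Z.~Huang and W.~Zhao
\cite{hz} built a TCFT, and hence a homotopy G-algebra, on a locally convex
completion of a TVOA. They assume local restrictions on the grading and the
relation $G_0^2=0$ for the zero mode of the antighost. I.~G\'alvez,
V.~Gorbounov and A.~Tonks \cite{ggt} worked on the TVOA itself, assuming that
$G_0^2=0$, that the weights are nonnegative, and that each weight space has
bounded ghost number. For nonnegative weights, G\'alvez-Carrillo, Tonks and
B.~Vallette \cite{gtv} obtained a homotopy Batalin--Vilkovisky ($BV_\infty$)
structure. They also strengthened the theorem of \cite{kvz} by showing that a
TCFT is a $BV_\infty$-algebra. Nonnegativity is a serious restriction. It
makes the weight zero part a strict G-algebra, and it fails for the BRST
complex of the bosonic string, where the ghost $c$ has weight $-1$.

Our first result, Theorem~\ref{main}, is the conjecture with none of these
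hypotheses. The operations act on the TVOA itself, commute with all morphisms,
and come from a single morphism of operads, which is unique up to homotopy.
Naturality is essential here, since on an individual complex one can
manufacture higher homotopies by splitting off its cohomology. When $G_0^2=0$,
the structure extends to a natural $BV_\infty$ structure
(Theorem~\ref{mainbv}). Some such condition is necessary for $G_0$ to be a BV
operator, even on cohomology (Example~\ref{anomaly}).

Our second result says that this structure is a complete invariant and is
subject to no constraints. Every differential graded (DG) BV-algebra is the
weight zero part of a TVOA (Theorem~\ref{envelope}). Every strong topological
vertex algebra, whatever its weights, is naturally quasi-isomorphic to the
vertex envelope of a DG BV-algebra (Theorem~\ref{rect}). Consequently the two
kinds of algebras have equivalent homotopy theories (Corollary~\ref{equiv}).
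Related comparisons between topological factorization algebras and algebras
over the little disks operads are given by C.~Elliott and P.~Safronov
\cite{es} and sketched by D.~Butson \cite{but}. Our theorem concerns ordinary
vertex algebras, whose axioms hold strictly and whose operator products have
poles of finite order.

The main tool is the operad dual to rational functions on configuration
spaces. Its role for vertex algebras is due to R.~Hortsch, I.~Kriz and
A.~Pultr \cite{hkp}, and the idea of using the antighost to turn correlation
functions into differential forms goes back to Getzler \cite{g} and Huang
\cite{h}. We evaluate these forms on linear functionals instead of integrating
them over chains, so that no question of convergence arises. For the converse
we use logarithmic forms to bound the poles without changing the cohomology.

\section{Gerstenhaber and Batalin--Vilkovisky algebras}
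\label{alg}

We work over $\nc$. Differentials have degree $1$, commutators are graded, and
$\pm$ in a multilinear formula is the Koszul sign.

A \emph{BV-algebra} is a unital graded commutative algebra $A$ with an operator
$\Delta$ of degree $-1$ such that $\Delta^2=0$, $\Delta 1=0$, and
\begin{equation}\label{bvbr}
[a,b]=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr)
\end{equation}
is a derivation in $b$. The product and the bracket make $A$ a G-algebra, and
$\Delta$ is a derivation of the Lie algebra $A[1]$. The differential of a DG
BV-algebra is a derivation of the product that anticommutes with $\Delta$. We
write $BV(X)$ for the free BV-algebra on $X$.

Let $\ger\subset\bv$ be the operads of G-algebras and BV-algebras. We take them
in arities $n\ge1$, so that units will not be part of the homotopy structures.
By \cite{cohen,g},
\begin{equation}\label{dims}
\dim\ger(n)=n!,\qquad \dim\bv(n)=2^n\,n!.
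\end{equation}
The bracket is represented in $\ger(2)$ by the symmetric operation
$(-1)^{|a|}[a,b]$.

A DG operad is obtained from a suboperad by \emph{attaching cells} if it arises
by freely adjoining generators in a sequence of stages, the differential of
each generator lying in the preceding stage. A \emph{resolution} of $\ger$ or
$\bv$ is an operad obtained from the trivial one by attaching cells, with a
surjective quasi-isomorphism $\rho$ onto $\ger$ or $\bv$. We write $G_\infty$
for the minimal resolution of $\ger$, see \cite{gj,vor}. Its binary generators
are two symmetric cocycles, the product and the bracket. The Koszul resolution
$BV_\infty$ of \cite{gtv} is obtained from $G_\infty$ by attaching cells, one
of which is a unary cocycle $\Delta$.

We need the following standard fact, cf.\ \cite{hin}.

\begin{lm}\label{lift}
Let $\pi:\EE\to\RR$ be a surjective quasi-isomorphism of DG operads, let $\QQ$
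be obtained from $\QQ'$ by attaching cells, and let $\rho:\QQ\to\RR$ be a
morphism. Every lift of $\rho|_{\QQ'}$ to $\EE$ extends to a lift of $\rho$,
and any two extensions are homotopic.
\end{lm}

\begin{proof}
For a new generator $e$, choose a preimage of $\rho(e)$. Its differential
differs from the required one by a cocycle of the acyclic complex $\ker\pi$, so
it can be corrected. Averaging over the symmetric group makes the choices
equivariant. For the homotopy, apply the same argument to
$\EE[s,ds]\to\RR[s,ds]\times_{\RR\times\RR}(\EE\times\EE)$.
\end{proof}

\section{Topological vertex operator algebras}
\label{tvoa}

A \emph{graded vertex algebra} is a vertex superalgebra
$V=\bigoplus_{g,k\in\nz}V^g_k$, graded by the degree (ghost number) $|v|=g$,
which determines the parity, and by the weight $\|v\|=k$. We write
$Y(a,z)=\sum a_{(n)}z^{-n-1}$. The product $a_{(n)}b$ has degree $|a|+|b|$ and
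weight $\|a\|+\|b\|-n-1$. The translation operator is $T$ and the weight
operator is $L_0$. Neither grading is assumed to be bounded, and the components
may have infinite dimension. We call $V$ \emph{nonnegative} if $V_k=0$ for
$k<0$. A derivation is a derivation of all the products $a_{(n)}b$. For the
general theory see \cite{fbz,kac}.

\begin{df}[\cite{kvz}]
A \emph{TVOA} is a graded vertex algebra with elements $F\in V^0_1$,
$L\in V^0_2$, $J\in V^1_1$ and $G\in V^{-1}_2$ such that
\begin{enumerate}
\item $F_{(0)}$ is the degree operator;
\item the $L_n=L_{(n+1)}$ satisfy the Virasoro relations, $L_{-1}=T$, and $L_0$
is the weight operator;
\item $Q=J_{(0)}$ satisfies $Q^2=0$ and $QG=L$.
\end{enumerate}
Morphisms preserve the four elements. Put $G_n=G_{(n+1)}$. Following \cite{hz},
we call a TVOA \emph{strong} if $G_0^2=0$.
\end{df}

The \emph{dot product} and the \emph{bracket} of Lian and Zuckerman are
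\begin{equation}\label{lzops}
a\cdot b=a_{(-1)}b,\qquad [a,b]=(-1)^{|a|}(G_{-1}a)_{(0)}b .
\end{equation}
The commutator formula gives
\begin{equation}\label{GY}
\begin{split}
[G_{-1},Y(a,z)]&=Y(G_{-1}a,z),\\
[G_0,Y(a,z)]&=Y((G_0+zG_{-1})a,z),
\end{split}
\end{equation}
and
\begin{equation}\label{QG}
[Q,G_{-1}]=T,\qquad [Q,G_0]=L_0 .
\end{equation}
It is useful to keep these operators and forget the fields that produce them.
Let $\Lambda$ be the exterior algebra on $G_{-1}$ and $G_0$, both of degree
$-1$, with weights $1$ and $0$.

\begin{df}[cf.\ Huang \cite{h}]
A \emph{$\Lambda$-vertex algebra} is a graded vertex algebra with an action of
$\Lambda$ satisfying \eqref{GY}. A \emph{strong topological vertex algebra}, or
\emph{TVA} for short, is a $\Lambda$-vertex algebra with a derivation $Q$ of
degree $1$ and weight $0$ satisfying $Q^2=0$ and \eqref{QG}. Morphisms commute
with all these operators.
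\end{df}

A strong TVOA is a TVA. Indeed, $[G_0,T]=G_{-1}$ and $[G_{-1},T]=0$, so
commuting $G_0^2=0$ with $T$ once and twice gives the other two relations of
$\Lambda$.

\begin{lm}\label{basic}
\begin{enumerate}
\item In a TVOA or a TVA, the complex $V_k$ is contractible for $k\ne0$.
\item If $V$ is a nonnegative $\Lambda$-vertex algebra, then $V_0$ is a
BV-algebra with the operations \eqref{lzops} and $\Delta=G_0$.
\end{enumerate}
\end{lm}

\begin{proof}
These facts are well known \cite{lz,ggt}. The contraction is $G_0/k$. In (2),
$a_{(n)}b=0$ for $a,b\in V_0$ and $n\ge0$, so the fields of $V_0$ commute and
the dot product on $V_0$ is commutative and associative. By \eqref{GY},
\begin{equation}\label{G0dot}
G_0(a\cdot b)=G_0a\cdot b+(-1)^{|a|}a\cdot G_0b+(G_{-1}a)_{(0)}b ,
\end{equation}
and $(G_{-1}a)_{(0)}$ is a derivation.
\end{proof}

In a general TVOA the operator $G_{-1}$ need not square to zero. The next
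proposition replaces that relation by a system of homotopies. Equations of the
form \eqref{gamma} occur in the theory of equivariant cohomology, see
\cite{as}.

\begin{prop}\label{gammas}
Every TVOA has derivations $\gamma_1=G_{-1},\gamma_2,\dots$, where $\gamma_k$
has degree $1-2k$ and weight $k$, which commute with morphisms of TVOAs and
satisfy
\begin{equation}\label{gamma}
[Q,\gamma_1]=T,\qquad [Q,\gamma_k]=-\sum_{i+j=k}\gamma_i\gamma_j\quad(k\ge2).
\end{equation}
If $G_{-1}^2=0$, then $\gamma_k=0$ for $k\ge2$.
\end{prop}

\begin{proof}
The operator $T$ is injective on $V_m$ for $m\ne0$. Indeed, $Ta=0$ implies
$a_{(n)}=0$ for $n\ge0$, and then $L_0a=0$ by skew-symmetry. For $a\in V_m$
with $m\ge2$, put
\[
Pa=a-\frac1{m-1}\sum_{j\ge2}\frac{(-1)^j}{j!}\,T^{j-1}L_{j-1}a .
\]
The sum is finite, $P$ commutes with $Q$, and $Pa\equiv a$ modulo $TV$.
Skew-symmetry gives $a_{(0)}L=(m-1)TPa$. Hence $Pa=0$ whenever $a_{(0)}=0$, in
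particular for $a\in TV$.

The quotient $V/TV$ is a DG Lie algebra with bracket $a_{(0)}b$. The class of
$L$ is central in it, and $a\mapsto a_{(0)}$ is a homomorphism to the
derivations of $V$. Set $a_1=G$ and define $c_k,a_k\in V_{k+1}$ for $k\ge2$ by
\[
c_k=\frac12\sum_{i+j=k}(a_i)_{(0)}a_j,\qquad a_k=-\frac1{k+1}\,G_0Pc_k .
\]
Suppose that $Qa_j\equiv-c_j$ modulo $TV$ for $2\le j<k$. Since $Qa_1=L$ is
central, the Jacobi identity gives $Qc_k\in TV$. Therefore $QPc_k=PQc_k=0$, and
$Qa_k=-Pc_k\equiv-c_k$. By induction, the operators $\gamma_k=(a_k)_{(0)}$
satisfy \eqref{gamma}. If $G_{-1}^2=0$, then $(c_2)_{(0)}=0$, so $a_2=0$ and
all subsequent $a_k$ vanish.
\end{proof}

\section{Operads of correlation functions}
\label{corr}

\subsection{Rational functions}

Write $z_{ij}=z_i-z_j$, and let
\[
C_n=\nc[z_1,\dots,z_n][z_{ij}^{-1}: i<j]=\bigoplus_{d\in\nz}C_n^d
\]
be graded by homogeneity, with $C_0=\nc$. Given $f\in C_{m+k-1}^{d+e}$,
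substitute $z_i+w_1,\dots,z_i+w_k$ for the $k$ variables starting at the $i$th
and expand for small $w$. The term of degree $e$ in $w$ is an element
$f_{d,e}$ of the algebraic tensor product $C_m^d\otimes C_k^e$. Put
\[
\PP(n)=\bigoplus_d (C_n^d)^*,\qquad
(\phi\circ_i\psi)(f)=(\phi\otimes\psi)(f_{d,e}),
\]
for $\phi\in(C_m^d)^*$ and $\psi\in(C_k^e)^*$. Iterated substitutions and
expansions are associative, so $\PP$ is an operad. It is the graded dual of the
correlation function cooperad of \cite{hkp}. We give $(C_n^d)^*$ degree $0$ and
weight $d$, and all $\PP$-algebras will be bigraded accordingly. We have
$\PP(0)=\nc$ and $\PP(1)=\nc[T]$, where $T$ is the coefficient of $z_1$.
Moreover $(\phi\circ_iT)(f)=\phi(\partial f/\partial z_i)$ and
$T\circ\phi=\sum_i\phi\circ_iT$.

Call a $\PP$-algebra \emph{local} if, for all homogeneous $v_1,\dots,v_n$,
there is an integer $K$ such that $\phi(v_1,\dots,v_n)=0$ whenever $\phi$
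vanishes on $\prod z_{ij}^{-K}\,\nc[z_1,\dots,z_n]$. The following is a version
of the characterization in \cite{hkp}. We include the proof, since our weights
are unbounded.

\begin{prop}\label{local}
Graded vertex algebras are the same as local $\PP$-algebras.
\end{prop}

\begin{proof}
In a vertex algebra, $Y(v_1,z_1)\cdots Y(v_n,z_n)1$ is the expansion of an
element
\[
\Phi(v_1,\dots,v_n;z)\in V[[z_1,\dots,z_n]][z_{ij}^{-1}],
\]
which is graded symmetric in the pairs $(v_i,z_i)$, see \cite[\S4.5]{fbz}. The
space $\prod z_{ij}^{-K}\nc[z]$ has finite dimension in each degree. Thus the
component of $\Phi$ of degree $d$ lies in $V\otimes C_n^d$, and we may define
$\phi(v_1,\dots,v_n)=\langle\phi,\Phi\rangle$. From $Y(u,z)1=e^{zT}u$ and
$e^{zT}\Phi(u;w)=\Phi(u;z+w)$ we get
\begin{multline*}
\Phi\bigl(v_1,\dots,v_{m-1},\Phi(u_1,\dots,u_k;w);z\bigr)\\
=\Phi(v_1,\dots,v_{m-1},u_1,\dots,u_k;\,
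z_1,\dots,z_{m-1},z_m+w_1,\dots,z_m+w_k),
\end{multline*}
the right side being expanded for small $w$. Together with symmetry, this is
the axiom for a $\PP$-algebra.

Conversely, a local $\PP$-algebra determines elements $\Phi$ with these
properties by finite-dimensional duality. Put $Y(a,z)b=\Phi(a,b;z,0)$. The
displayed identity exhibits $Y(a,z)Y(b,w)c$, $\pm Y(b,w)Y(a,z)c$ and
$Y(Y(a,z-w)b,w)c$ as the three expansions of $\Phi(a,b,c;z,w,0)$, which is the
Jacobi identity. Its case $k=0$ gives the vacuum axioms. Iterating it shows
that the two constructions are mutually inverse.
\end{proof}

\subsection{Adding the antighost}

Let $z_i\phi$ denote the functional $f\mapsto\phi(z_if)$. A
\emph{$\Lambda$-algebra} is a $\PP$-algebra with an action of $\Lambda$ such
that
\begin{equation}\label{Gphi}
\begin{split}
G_{-1}\phi(v_1,\dots,v_n)&=\sum_i\pm\phi(\dots,G_{-1}v_i,\dots),\\
G_0\phi(v_1,\dots,v_n)&=\sum_i\pm\phi(\dots,G_0v_i,\dots)
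+\sum_i\pm(z_i\phi)(\dots,G_{-1}v_i,\dots).
\end{split}
\end{equation}
By \eqref{GY} and Proposition~\ref{local}, the local $\Lambda$-algebras are
exactly the $\Lambda$-vertex algebras.

\begin{lm}\label{free}
The free $\Lambda$-algebra on a bigraded space $X$ is the free $\PP$-algebra on
$\Lambda\otimes X$,
\[
\FF(X)=\bigoplus_{n\ge0}\bigl(\PP(n)\otimes\Lambda^{\otimes n}\bigr)
\otimes_{S_n}X^{\otimes n}.
\]
It has a unique derivation $Q_0$ that vanishes on $X$ and satisfies
\eqref{QG}, and $Q_0^2=0$.
\end{lm}

\begin{proof}
Define $G_{-1}$ and $G_0$ by \eqref{Gphi} with $v_i\in\Lambda\otimes X$.
Multiplying $\phi\circ_i\psi$ by the $a$th variable of the inserted group gives
$(z_i\phi)\circ_i\psi+\phi\circ_i(z_a\psi)$, while the other variables act on
$\phi$ alone. Hence \eqref{Gphi} holds for all arguments. The operators
$G_{-1}$ and $G_0+z_iG_{-1}$ in the various slots anticommute and square to
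zero, so $\Lambda$ acts. The universal property is now clear.

The relations \eqref{QG} force, for $x\in X$,
\begin{gather*}
Q_0G_{-1}x=Tx,\qquad Q_0G_0x=\|x\|x,\\
Q_0G_{-1}G_0x=TG_0x-\|x\|G_{-1}x .
\end{gather*}
Extend $Q_0$ as a derivation. Then $Q_0^2$ and $[Q_0,G_{-1}]-T$ are derivations
that vanish on $\Lambda\otimes X$. So is $[Q_0,G_0]-L_0$, by Euler's identity
$\sum_i(z_i\phi)\circ_iT=\|\phi\|\phi$.
\end{proof}

We shall use three DG operads, all in arities $n\ge1$.

For $\mathbf k\in\nz^n$, let $\OO_{\mathbf k}(n)$ be the weight zero part of
$\PP(n)\otimes\Lambda^{\otimes n}$. Its differential is $Q_0$, computed on
generators of weights $k_1,\dots,k_n$. By Lemma~\ref{free}, the complexes
\[
\OOh(n)=\prod_{\mathbf k}\OO_{\mathbf k}(n)
\]
consist of the natural weight-preserving operations on $\Lambda$-algebras, and
they form a DG operad. This operad acts on every TVA, an element acting on
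arguments of weights $\mathbf k$ through its $\mathbf k$th component. The
factors $\OO(n)=\OO_{\mathbf 0}(n)$ form a quotient operad, which acts on $V_0$.

Let $U$ be the free associative algebra on $\gamma_1,\gamma_2,\dots$. The free
$\PP$-algebra with a sequence of derivations $\gamma_k$ is $\PP(U\otimes X)$,
so the spaces $\PP(n)\otimes U^{\otimes n}$ form an operad. The right sides of
\eqref{gamma} are derivations, and thus \eqref{gamma} defines a differential on
this operad which vanishes on $\PP$. Let $\EE$ be its weight zero part. By
Propositions~\ref{gammas} and~\ref{local}, $\EE$ acts naturally on every TVOA.
Sending $\gamma_1$ to $G_{-1}$ and the other $\gamma_k$ to zero gives a morphism
$j:\EE\to\OOh$. On a strong TVOA, $\EE$ acts through $j$.

\subsection{Differential forms}

Let $\Omega_n=C_n[dz_1,\dots,dz_n]$ be the algebraic de Rham complex of the
configuration space, with $z_i$ and $dz_i$ homogeneous of weight $1$. Let
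$\Omega_n^\vee$ be its graded dual. We identify
$\PP(n)\otimes\Lambda[G_{-1}]^{\otimes n}$ with $\Omega_n^\vee$, so that its
elements act by pairing with the \emph{correlation form}
\begin{equation}\label{form}
\omega(v_1,\dots,v_n)=\Phi(v_1+dz_1G_{-1}v_1,\dots,v_n+dz_nG_{-1}v_n;z).
\end{equation}
The differential $G_{-1}\mapsto T$ becomes, up to sign, the transpose of the
de Rham differential. For $X$ of weight zero, $Q_0G_0x=0$, so $\OO(n)$ is the
weight zero part of the complex
\begin{equation}\label{split}
\Omega_n^\vee\otimes\Lambda[G_0]^{\otimes n},
\end{equation}
with zero differential on the second factor.

\begin{prop}\label{cohom}
We have $\dim H(\EE(n))=n!$ and $\dim H(\OO(n))=2^n\,n!$. The projection
$\OOh\to\OO$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By the theorems of Grothendieck \cite{groth} and Arnold \cite{arn},
$H(\Omega_n)$ has dimension $n!$. Contraction with the Euler field shows that
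it lies in weight zero. With \eqref{split}, this gives the assertion on $\OO$.
If $k_i\ne0$, composition with $G_0/k_i$ in the $i$th slot contracts
$\OO_{\mathbf k}(n)$. This gives the last assertion.

Finally, consider the map $\nc[T]\otimes U\to\nc[T]\otimes\Lambda[G_{-1}]$.
Modulo $T$ it is the minimal resolution of the algebra $\Lambda[G_{-1}]$, that
is, the cobar construction of its Koszul dual. Both sides are free over
$\nc[T]$ and finite-dimensional in each weight, so the map is a
quasi-isomorphism. Both are bounded above, so it is a homotopy equivalence of
complexes of graded $\nc[T]$-modules. Take its $n$th tensor power and tensor
with $\PP(n)$ over $\nc[T]^{\otimes n}$. We obtain a homotopy equivalence
$\PP(n)\otimes U^{\otimes n}\to\Omega_n^\vee$ that preserves weights.
\end{proof}

\section{The vertex envelope of a BV-algebra}
\label{env}

The construction of this section is a quotient of the supersymmetric current
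algebra of Kac and Todorov \cite{kt} at level zero. It is analogous to the
envelope of a vertex algebroid \cite{gms}.

\begin{thm}\label{envelope}
\begin{enumerate}
\item The functor $V\mapsto V_0$ from nonnegative $\Lambda$-vertex algebras to
BV-algebras has a left adjoint $\VV$, and $\VV(A)_0=A$. A differential on $A$
makes $\VV(A)$ a TVA, and $\VV$ is then also left adjoint to the functor from
nonnegative TVAs to DG BV-algebras.
\item For every DG BV-algebra $A$ there is a nonnegative strong TVOA $\WW(A)$,
depending functorially on $A$, with $\WW(A)_0=A$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ have differential $d$, which we take to be zero if none is given. On
the Lie algebra $\gtg=A[1]$ we have the derivations $\Delta$, $\delta=-d$ and
the degree operator $D$. Let $\theta$ be a variable of degree $1$, and put
$\gtl=\nc[t,t^{-1},\theta]\otimes\gtg$. For $f\in\nc[t,t^{-1}]$ consider the
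derivations of $\gtl$
\begin{align*}
\bG(f)&=f\partial_\theta+f'\Delta,&
\bL(f)&=f\partial_t+f'\theta\partial_\theta+f''\theta\Delta,\\
\bF(f)&=f(\theta\partial_\theta+D)+f'\theta\Delta,&
\bJ(f)&=f(\theta\partial_t+\delta)-f'\theta D .
\end{align*}
Here $\Delta$ and $\delta$ anticommute with $\theta$ and $\partial_\theta$. Put
$Q=\bJ(1)$. Direct calculation gives $Q^2=0$ and
\begin{align*}
[Q,\bG(f)]&=\bL(f),& [\bF(f),\bJ(g)]&=\bJ(fg),\\
[\bG(f),\bG(g)]&=0,& [\bF(f),\bF(g)]&=0,\\
[\bF(f),\bG(g)]&=-\bG(fg),& [\bL(f),\bF(g)]&=\bF(fg'),\\
[\bL(f),\bG(g)]&=\bG(fg'-f'g).
\end{align*}
The remaining brackets follow by commuting these with $Q$. The relations do not
depend on $A$, and without the terms in $\Delta,\delta,D$ the four families
give $\gtw=\Der\nc[t,t^{-1},\theta]$. Thus $\gtw$ acts on $\gtl$.

The brackets of $\gtw\ltimes\gtl$ are bidifferential operators in the functions
of $t$. Hence the module $\widetilde W$ induced from the trivial representation
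of the subalgebra of elements regular at $t=0$ is a vertex algebra
\cite[\S4.7]{kac}. It is a strong TVOA of central charge zero, with
\[
L_n=-\bL(t^{n+1}),\quad G_n=-\bG(t^{n+1}),\quad
F_{(n)}=\bF(t^n),\quad J_{(n)}=\bJ(t^n).
\]
The subspace $\widetilde V=U(\gtl)1$, which is the vacuum module of $\gtl$, is
a sub-TVA. For $a\in A$ put $\bar a=(t^{-1}\theta\otimes a)1$. Then
\begin{equation}\label{modes}
\bar a_{(n)}=t^n\theta\otimes a,\qquad (G_{-1}\bar a)_{(n)}=-t^n\otimes a,
\end{equation}
and
\begin{equation}\label{gens}
Q\bar a=\overline{da},\qquad G_0\bar a=\overline{\Delta a},\qquad
(G_{-1}\bar a)_{(0)}\bar b=(-1)^{|a|}\overline{[a,b]}.
\end{equation}
The creation operators $t^{-1}\theta\otimes a$ have weight zero and commute,
and all other creation operators have positive weight. So $\widetilde V$ and
$\widetilde W$ are nonnegative, and both have weight zero part $\Sym A$.

Let $I$ be the kernel of the homomorphism of unital algebras $\Sym A\to A$. By
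\eqref{gens}, this homomorphism commutes with the differentials, and it
intertwines $(G_{-1}\bar a)_{(0)}$ with $(-1)^{|a|}[a,\cdot\,]$. By
\eqref{bvbr}, \eqref{G0dot} and induction on the length of a monomial, it
intertwines $G_0$ with $\Delta$. Thus $I$ is stable under the weight zero part
of $\gtw\ltimes\gtl$, which is spanned by $L_0$, $G_0$, $Q$, $F_{(0)}$ and the
operators $\bar a_{(-1)}$, $(G_{-1}\bar a)_{(0)}$. Elements of negative weight
annihilate $I$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule of
$\widetilde W$ generated by $I$ has weight zero part $I$. It is stable under
$T$, so it is an ideal. The quotient by it is $\WW(A)$.

In the same way, let $\VV(A)$ be the quotient of $\widetilde V$ by the subspace
generated from $I$ by $\gtl$, $T$ and $G_{-1}$. This subspace is an ideal with
weight zero part $I$. It is stable under $G_0$ and $Q$, since they preserve $I$
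and normalize the span of $\gtl$, $T$ and $G_{-1}$.

It remains to prove the adjunction. Let $V$ be nonnegative and let $A\to V_0$
be a BV-morphism, which we omit from the notation. For $a,b\in A$, weights and
the relation $G_{-1}^2=0$ show that the only nonzero products with nonnegative
index among $a,G_{-1}a$ on the left and $b,G_{-1}b$ on the right are
\[
(G_{-1}a)_{(0)}b=(-1)^{|a|}[a,b],\qquad
(G_{-1}a)_{(0)}G_{-1}b=-G_{-1}[a,b],
\]
and the product $a_{(0)}G_{-1}b$ determined by skew-symmetry. By the commutator
formula, \eqref{modes} therefore defines an action of $\gtl$ on $V$. This gives
a morphism of vertex algebras $\widetilde V\to V$. It commutes with $G_{-1}$
and $G_0$, and in the DG case with $Q$, because it does so on the generators
$\bar a$, $G_{-1}\bar a$. It kills $I$, so it descends to $\VV(A)$. It is
unique because $A$ generates $\VV(A)$ as a $\Lambda$-vertex algebra.
\end{proof}

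For $X$ of weight zero, the morphism $\FF(X)\to\VV(BV(X))$ restricts to a map
$\FF(X)_0\to BV(X)$. Its multilinear components are maps
$\pi:\OO(n)\to\bv(n)$. By the adjunction, on the weight zero part of any
nonnegative $\Lambda$-vertex algebra an element $\phi\in\OO(n)$ acts as
$\pi(\phi)$. Applying this to $\VV(BV(X))$, with zero differential on $BV(X)$,
we see that $\pi$ is a morphism of DG operads. We also write $\pi$ for its
composites with $\OOh\to\OO$ and with $j$.

\begin{prop}\label{formal}
The morphisms $\pi:\OO\to\bv$ and $\pi:\OOh\to\bv$ are surjective
quasi-isomorphisms. The image of $\EE$ is $\ger$, and $\pi:\EE\to\ger$ is a
quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\mathfrak l\subset BV(X)[1]$ be the Lie subalgebra generated by $X$. The
subspace of $\VV(BV(X))$ generated from the vacuum by
$\nc[t,t^{-1},\theta]\otimes\mathfrak l$ is a vertex subalgebra stable under
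$G_{-1}$. Its weight zero part is the G-algebra generated by $X$. Hence
$\pi(\EE)\subset\ger$.

The operations
\[
\mu(a,b)=a_{(-1)}b,\qquad \beta(a,b)=(G_{-1}a)_{(0)}b
\]
are cocycles of $\EE(2)$. For $\beta$ this is because a derivative has no
residue. The operator $G_0$ is a cocycle of $\OO(1)$. These cocycles map to the
generators of $\ger$ and $\bv$, so $H(\EE)\to\ger$ and $H(\OO)\to\bv$ are onto.
They are isomorphisms by \eqref{dims} and Proposition~\ref{cohom}, which also
gives the assertion on $\OOh$.
\end{proof}

\section{The Lian--Zuckerman conjecture}
\label{lzconj}

The product in the minimal operad $G_\infty$ is commutative, so there the dot
product has to be symmetrized, as in \cite{ggt}. In \cite{kvz} it is kept as it
is, and the binary operations form the cellular chain complex of a circle. We
treat both forms. Let $\tau$ be the transposition. Say that a resolution $\QQ$
of $\ger$ is \emph{circular} if its generators have arity at least two,
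$\QQ(2)$ has a basis $m,m^\tau,e,e^\tau$ with $\partial e=m-m^\tau$, and $\rho$
sends $m$ to the product and $e+e^\tau$ to the bracket. This is also the shape
of the binary part of Voronov's corrected operad $\overline E^1$ \cite{vor}.

\begin{thm}\label{main}
Every TVOA $V$ is naturally a $G_\infty$-algebra with differential $Q$, whose
product is the symmetrized dot product and whose bracket is the
skew-symmetrized bracket \eqref{lzops}. For any circular resolution $\QQ$, it
is also naturally a $\QQ$-algebra, in which $m$ is the dot product itself and
$e+e^\tau$ gives the skew-symmetrized bracket.

Each of these structures comes from a lift of $\rho$ to $\EE$ which does not
depend on $V$ and is unique up to homotopy. Morphisms of TVOAs commute strictly
with all the operations.
\end{thm}

\begin{proof}
Send the two binary generators of $G_\infty$ to $(\mu+\mu^\tau)/2$ and
$(\beta+\beta^\tau)/2$. Since $\beta(a,b)=(-1)^{|a|}[a,b]$, symmetrizing
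$\beta$ skew-symmetrizes the bracket. By Proposition~\ref{formal} and
Lemma~\ref{lift}, this assignment extends to a lift $G_\infty\to\EE$, unique up
to homotopy. Now use the natural action of $\EE$ on $V$.

The cocycle $\mu-\mu^\tau$ lies in the acyclic complex $\ker\pi$. So it equals
$\partial h$ for some $h\in\ker\pi$, and we may take $h^\tau=-h$. For a
circular resolution, send $m$ to $\mu$ and $e$ to $h+(\beta+\beta^\tau)/4$.
This lifts $\rho$ in arity two, and Lemma~\ref{lift} applies again.
\end{proof}

\begin{rem}
On given arguments, an element of $\PP$ is used only on a finite-dimensional
space of functions. There it is a linear combination of coefficients of the
expansion for $|z_1|>\dots>|z_n|$. So the value of each higher operation is a
finite linear combination of iterated products $a_{(n)}b$ of the arguments and
of $G$, $L$ and $1$. The recursion of Lemma~\ref{lift} does involve choices,
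and we do not claim a closed formula.
\end{rem}

\begin{thm}\label{mainbv}
Every TVA $V$ is naturally a $BV_\infty$-algebra, with $\Delta=G_0$ on $V_0$
and $\Delta=0$ on the other weight spaces. The structure comes from a lift
$BV_\infty\to\OOh$ of $\rho$, unique up to homotopy. For a strong TVOA it
extends the $G_\infty$ structure of Theorem~\ref{main}. The subspace $V_0$ is
a quasi-isomorphic subalgebra, and for nonnegative $V$ it is the strict
BV-algebra of Lemma~\ref{basic}.
\end{thm}

\begin{proof}
Compose the lift $G_\infty\to\EE$ with $j$. Send $\Delta$ to the cocycle of
$\OOh(1)$ with component $G_0$ in weight zero and all other components zero.
Extend to $BV_\infty$ by Proposition~\ref{formal} and Lemma~\ref{lift}. All
operations preserve weights, and on the weight zero part of a nonnegative
algebra $\OOh$ acts through $\pi$.
\end{proof}

\begin{ex}\label{anomaly}
For a general TVOA, $G_0$ does not square to zero even on cohomology. Let $A$
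be the free graded commutative algebra on $x,\xi,y,\eta$ of degrees $0,1,-1,2$,
with $d=0$ and $\Delta=\partial_x\partial_\xi+\partial_y\partial_\eta$. Let
$f=x\xi y$, so that $|f|=0$, $\Delta f=y$ and $[f,f]=0$. In $\WW(A)$ replace
$L$ and $G$ by
\[
L'=L+T^2f,\qquad G'=G+TG_{-1}f .
\]
The modes $f_n=f_{(n-1)}$ commute and satisfy $[L_m,f_n]=-(m+n)f_{m+n}$. Hence
the operators $L'_n=L_n+n(n+1)f_n$ satisfy the Virasoro relations, with
$L'_{-1}=T$ and $L'_0=L_0$. Also $QG'=L'$, so we have a new TVOA. On its
cohomology $A$,
\[
G'_0=\Delta-[f,\cdot\,],\qquad
(G'_0)^2=-[\Delta f,\cdot\,]+\tfrac12[[f,f],\cdot\,]=-[y,\cdot\,],
\]
and the last operator sends $\eta$ to $1$.
\end{ex}

\section{Applications of logarithmic forms}
\label{logs}

We now show that a TVA can be recovered, up to quasi-isomorphism, from its
homotopy BV-algebra.

\begin{thm}\label{rect}
There are a functor $R$ from TVAs to TVAs, a functor $B$ from TVAs to DG
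BV-algebras, and natural quasi-isomorphisms of TVAs
\[
V\xleftarrow{\ p\ }R(V)\xrightarrow{\ q\ }\VV(B(V)).
\]
\end{thm}

The usual resolution by free algebras is not available, because $\FF(X)$ is not
local. One has to bound the poles in advance, as in M.~Roitman's free vertex
algebras \cite{roit}. We choose bounds that are compatible with the
differential and leave the cohomology unchanged.

\subsection{Free algebras with bounded poles}

Let $a,b$ be homogeneous elements of weight zero in a $\Lambda$-vertex algebra,
and let $N\ge0$. Call the pair $(a,b)$ \emph{$N$-local} if
\[
a'_{(m)}b'=0,\qquad (G_{-1}a')_{(m+1)}b'=0
\]
for all $m\ge N$, $a'\in\{a,G_0a\}$ and $b'\in\{b,G_0b\}$. Since $G_{-1}$ is a
derivation of square zero, it follows that $a'_{(m)}G_{-1}b'$ and
$(G_{-1}a')_{(m)}G_{-1}b'$ vanish for $m>N$. By skew-symmetry, the condition is
symmetric in $a$ and $b$. Every pair is $N$-local for some $N$, and in a
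nonnegative algebra every pair is $0$-local.

Let $X$ be a graded set, whose elements are given weight zero, and let
$N:X\times X\to\nz_{\ge0}$ be symmetric. For $\mathbf x=(x_1,\dots,x_n)$ put
$N_{ij}=N(x_i,x_j)$. Let $M(\mathbf x)\subset\Omega_n$ consist of the forms
$\omega$ such that, for all $i<j$,
\begin{equation}\label{logcond}
z_{ij}^{N_{ij}+1}\omega\quad\text{and}\quad z_{ij}^{N_{ij}}dz_{ij}\wedge\omega
\quad\text{have no pole along } z_i=z_j .
\end{equation}
Equivalently, $M(\mathbf x)=\prod_{i<j}z_{ij}^{-N_{ij}}\,\Omega(\log)$, where
$\Omega(\log)$ is the complex of algebraic logarithmic forms of the braid
arrangement. These are the forms $\eta$ such that $\eta$ and $d\eta$ have at
most simple poles. Thus $M(\mathbf x)$ is a subcomplex, graded by weight and by
form degree.

\begin{lm}\label{lct}
The inclusion $M(\mathbf x)\subset\Omega_n$ is a quasi-isomorphism.
\end{lm}

\begin{proof}
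We use D.~Bath's algebraic twisted logarithmic comparison theorem \cite{bath}.
(The untwisted case for free arrangements is in \cite{wy}.) Let
$\{\alpha_k=0\}$ be a reduced central hyperplane arrangement, and let
$\lambda_k\in\nc$. Suppose that for every edge $E$ the sum of the $\lambda_k$
over the hyperplanes containing $E$ is not an integer
$\ge\min(2,\operatorname{codim}E)$. Then the inclusion of the logarithmic forms
into the rational forms with poles on the arrangement is a quasi-isomorphism
for the differential $d+\sum\lambda_k\,d\alpha_k/\alpha_k$. We apply this to
the braid arrangement with $\lambda_{ij}=-N_{ij}\le0$, and multiply by
$\prod z_{ij}^{-N_{ij}}$.
\end{proof}

In terms of \eqref{split}, let $I_N\subset\FF(X)$ be spanned by the elements
$\phi(x_1',\dots,x_n')$, where $x_i'\in\{x_i,G_0x_i\}$ and
$\phi\in\Omega_n^\vee$ vanishes on $M(\mathbf x)$. Put
$\FF(X,N)=\FF(X)/I_N$. This space is graded by the multiplicities of the
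generators. A multihomogeneous component depends only on the values $N_{ij}$,
$i<j$, for the corresponding tuple $\mathbf x$.

\begin{lm}\label{freeloc}
The quotient $\FF(X,N)$ is a $\Lambda$-vertex algebra, and $Q_0$ descends to
it. Morphisms from it to a $\Lambda$-vertex algebra $V$ correspond to
degree-preserving maps $x\mapsto v_x\in V_0$ such that every pair $(v_x,v_y)$
is $N(x,y)$-local.
\end{lm}

\begin{proof}
Up to signs, $Q_0$ is the transpose of $d$, and $G_{-1}$ is the transpose of
contraction with $\sum\partial_i$. The operator $G_0$ is the transpose of
contraction with $\sum z_i\partial_i$, plus its action on the factors
$\Lambda[G_0]$. Both vector fields are tangent to the diagonals, so the
contractions preserve \eqref{logcond}. Hence $I_N$ is stable under $Q_0$ and
$\Lambda$.

Consider elements of $\FF(X)$ built on tuples $\mathbf x^1,\dots,\mathbf x^m$.
Applying an operation in $\PP(m)$ to them is transpose to the following
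procedure: substitute $z_a=u_r+w_a$ and $dz_a=dw_a$ for $a$ in the $r$th group,
and expand for small $w$. Let
$\omega\in M(\mathbf x^1,\dots,\mathbf x^m)$. Within a group, $z_{ab}=w_{ab}$
and $dz_{ab}=dw_{ab}$, while the denominators joining different groups expand
into power series in $w$. So in the variables of the $r$th group, every term of
the expansion lies in $M(\mathbf x^r)$. This shows that $I_N$ is an ideal.

Moreover, $\omega$ is a polynomial form divided by $\prod z_{ab}^{N_{ab}+1}$.
Each extra power of $(u_r-u_s)^{-1}$ in its expansion comes with an extra
power of $w$, and the degree in $w$ is bounded below. Thus the terms of a given
weight in $w$ have poles in $u$ of order bounded independently of $\omega$.
This shows that the quotient is local.

The case $n=2$ of \eqref{logcond} shows that $(x,y)$ is $N(x,y)$-local in the
quotient. Conversely, given the $v_x$, we must show that the morphism
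$\FF(X)\to V$ kills $I_N$. This means that the correlation forms
\eqref{form} of elements $v_{x_i}$ or $G_0v_{x_i}$ satisfy \eqref{logcond}. By
symmetry it is enough to check the last two variables. The correlation form is
obtained by applying fields to the two-point form, so we may take $n=2$. Then
\[
\omega(a,b)=e^{z_2T}\,Y(a+dz_1G_{-1}a,z_{12})\,(b+dz_2G_{-1}b).
\]
All four components have poles of order at most $N_{12}+1$. After multiplying
by $dz_{12}$ we may put $dz_1=dz_2$. The expression then becomes
$e^{z_2T}(1+dz_2G_{-1})Y(a,z_{12})b$, which has a pole of order at most
$N_{12}$.
\end{proof}

\subsection{Cellular algebras}

Suppose that $X$ is the union of sets
$\emptyset=X_0\subset X_1\subset\cdots$. Suppose that to each
$x\in X_r\setminus X_{r-1}$ we have assigned an element
$dx\in\FF(X_{r-1},N)_0$ of degree $|x|+1$, in such a way that
\begin{equation}\label{admiss}
(dx,y)\ \text{is $N(x,y)$-local for all } x,y\in X .
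\end{equation}
Let $\epsilon$ be a variable of degree $-1$. By Lemma~\ref{freeloc}, the map
$x\mapsto x+\epsilon\,dx$ defines a morphism
$\FF(X,N)\to\nc[\epsilon]\otimes\FF(X,N)$. Equivalently, there is a derivation
$Q_1$ that anticommutes with $G_{-1}$ and $G_0$ and sends $x$ to $dx$. Then
$Q=Q_0+Q_1$ satisfies \eqref{QG}, and $Q^2$ is a derivation commuting with
$\Lambda$. So if $Q(dx)=0$ for all $x$, we obtain a TVA. We call such a TVA
\emph{cellular}. A morphism of $\Lambda$-vertex algebras from it to a TVA
commutes with $Q$ as soon as it does so on $X$, again because the defect is a
derivation compatible with $\Lambda$.

Since $\VV(BV(X))$ is nonnegative, Lemma~\ref{freeloc} gives a morphism
\[
q:\FF(X,N)\to\VV(BV(X)),\qquad q(x)=x .
\]
Give $BV(X)$ the derivation that anticommutes with $\Delta$ and sends $x$ to
$q(dx)$. Induction on $r$ shows that it squares to zero on $BV(X_r)$ and that
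$q$ is a morphism of TVAs.

\begin{prop}\label{cellular}
For a cellular TVA, $q$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{basic} we need only consider weight zero. By induction on $r$,
give each generator $x$ a positive integer size, larger than the total size of
every multihomogeneous component of $dx$. Filter both sides by total size. The
filtrations are exhaustive and bounded below. The operator $Q_0$ preserves the
size, while $Q_1$ and the differential of $BV(X)$ lower it. It therefore
suffices to treat the case where all $dx$ vanish.

In that case $q$ is a direct sum, over unordered tuples $\mathbf x$, of
coinvariants under finite groups of the maps
\[
\bigl(M(\mathbf x)^\vee\otimes\Lambda[G_0]^{\otimes n}\bigr)_0
\longrightarrow\bv(n),
\]
together with the identity on $\nc1$. The composite of such a map with the
restriction from $\OO(n)$ is $\pi$. The restriction is a quasi-isomorphism by
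Lemma~\ref{lct}, and $\pi$ is one by Proposition~\ref{formal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rect}]
We construct cellular TVAs $W_r=\FF(X_r,N)$ with morphisms $p:W_r\to V$,
starting from $W_0=\nc1$. To obtain $X_{r+1}$, adjoin a generator $x$ of
\emph{level} $r+1$ for every triple $(g,c,v)$, where $c\in(W_r)^{g+1}_0$ is a
cocycle, $v\in V_0^g$, and $p(c)=Qv$. Put $|x|=g$, $dx=c$ and $p(x)=v$.

To extend $N$, order the pairs of generators lexicographically by their larger
level and then their smaller level. Define $N(x,y)$ as the least $N\ge0$ such
that
\[
(p(x),p(y)),\qquad (dx,y),\qquad (x,dy)
\]
are all $N$-local, the first in $V$ and the other two in the free algebra with
bounded poles. This is a legitimate recursion. Indeed, the locality of $(dx,y)$
involves only the values $N(x',x'')$ and $N(x',y)$, where $x'$ and $x''$ occur
in $dx$, and these pairs precede $(x,y)$. Condition \eqref{admiss} now holds,
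so $W_{r+1}$ is cellular. By Lemma~\ref{freeloc}, $p$ extends to $W_{r+1}$, and
it commutes with $Q$.

Let $R(V)=\bigcup W_r=\FF(X,N)$. Every cocycle of $V_0$ is the image of a
generator with $c=0$. Every cocycle of $R(V)_0$ lies in some $W_r$, and if its
image is exact, then it is exact in $W_{r+1}$. So $p$ is a quasi-isomorphism.
Let $B(V)$ be $BV(X)$ with the differential defined above. Then $q$ is a
quasi-isomorphism by Proposition~\ref{cellular}.

It remains to check functoriality. Let $f:V\to V'$ be a morphism, and suppose
that it has been lifted to $W_r\to W'_r$. Send the generator $(g,c,v)$ to
$(g,fc,fv)$. We claim that $N'(fx,fy)\le N(x,y)$, and argue by induction on the
pair $(x,y)$. Locality of $(p(x),p(y))$ is preserved by $f$. The relations
expressing the locality of $(dx,y)$ and $(x,dy)$ lie in components that involve
only preceding pairs. For those pairs the inequality is known, and decreasing
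$N$ shrinks $M(\mathbf x)$ and enlarges $I_N$. So these relations map to
relations, which proves the claim. By Lemma~\ref{freeloc}, $f$ lifts to
$W_{r+1}\to W'_{r+1}$. The lifts respect composition and send generators to
generators. Hence $R$ and $B$ are functors, and $p$ and $q$ are natural.
\end{proof}

\subsection{The two homotopy theories}

\begin{crl}\label{equiv}
The functors $\VV$ and $B$ induce mutually inverse equivalences between the
localizations at quasi-isomorphisms, ordinary or simplicial, of the categories
of DG BV-algebras and of TVAs. The $BV_\infty$-algebra $V$ of
Theorem~\ref{mainbv} is naturally quasi-isomorphic to $B(V)$. Every TVA is
quasi-isomorphic, as a TVA, to a nonnegative strong TVOA.
\end{crl}

\begin{proof}
The functor $\VV$ preserves quasi-isomorphisms because $\VV(A)_0=A$, and $B$
does so by Theorem~\ref{rect}. That theorem links $\VV B$ to the identity. For
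$V=\VV(A)$, the map $x\mapsto p(x)$ extends to a morphism $B(V)\to A$. Its
composite with $q$ is $p$ in weight zero, where $q$ is onto. So it is a natural
quasi-isomorphism $B\VV(A)\to A$. Natural weak equivalences become invertible
in either localization \cite{dk}, which gives the first assertion.

The maps $p$ and $q$ and the inclusion $B(V)\subset\VV(B(V))$ are strict
quasi-isomorphisms of $BV_\infty$-algebras, by Theorem~\ref{mainbv}. Finally,
the morphism $\VV(B(V))\to\WW(B(V))$ given by the adjunction is an isomorphism
in weight zero, and hence a quasi-isomorphism.
\end{proof}

Thus TCFTs give no homotopy BV-algebras beyond those of vertex algebras, apart
from the unit.

\begin{crl}
Let $H$ be a $BV_\infty$-algebra, for instance the BRST complex of a TCFT with
the structure of \cite{gtv}. Then $H$ with a unit adjoined is quasi-isomorphic,
as a $BV_\infty$-algebra, to a nonnegative strong TVOA.
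\end{crl}

\begin{proof}
By \cite{hin}, $H$ is quasi-isomorphic to an algebra $A$ over $\bv$. Adjoining
a unit to $H$ means passing to the DG BV-algebra $\nc\oplus A$. Now take
$\WW(\nc\oplus A)$ and apply Theorem~\ref{mainbv}.
\end{proof}

The morphisms in Corollary~\ref{equiv} commute with $Q$, $G_{-1}$ and $G_0$. We
make no corresponding claim for morphisms that preserve the fields $F$, $L$,
$J$ and $G$. We also have not compared our algebraic construction with the
analytic one.

\begin{quest}
For a TVOA satisfying the hypotheses of \cite{hz}, does the structure of
Theorem~\ref{mainbv} agree up to homotopy with the one carried by its TCFT
completion, for a suitable choice of formality of the framed little disks
operad?
\end{quest}

\end{document}
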